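\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, hyperref}
\usepackage[margin=1in]{geometry}
\usepackage[square,sort,comma,numbers]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\newcommand{\Be}{\mathrm{Beta}}

\begin{document}

\title{Exact Inference for Comparing Correlations via a Randomized Fisher Transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Correlations from independent samples have been compared using Fisher's $z$-transformation for over a century.
The resulting tests and confidence intervals are approximate even for Gaussian data, because the error of the transformed correlation has a distribution that depends on the unknown truth.
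We show that this dependence can be removed completely.
We construct a randomized transformation of the sample correlation whose error has one known symmetric distribution, for every true correlation and every sample size of at least three.
The information it discards is worth at most one observation, in Blackwell's sense.
This yields exact confidence intervals and unbiased tests for differences of correlations, or partial correlations, on Fisher's scale.
The sample size our test needs to guarantee a given power is within one observation per group of the minimum over all tests.
We also determine the exact size of Fisher's original two-sided test, by proving that zero correlation is least favorable for all sample sizes and critical values.
\end{abstract}

\section{Introduction}

Many scientific questions ask whether two variables are more strongly associated in one population than in another.
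Such comparisons arise in psychology \citep{cohen}, in meta-analysis \citep{hedges}, and in studies of gene co-expression, where one comparison is made for each pair of genes \citep{fukushima}.

The standard method is due to Fisher \citep{fisher1915, fisher1921}.
One replaces the sample correlation $R$ by $Z = \artanh R$ and treats $Z$ as normal with mean $\zeta = \artanh\rho$ and known variance.
This turns a comparison of correlations into a comparison of location parameters.
The reduction is not exact, however.
The mean, variance and shape of $Z - \zeta$ all vary with $\rho$ \citep{hotelling}.

For a single correlation, one can avoid the approximation by inverting the exact distribution of $R$.
With two samples, the common correlation remains as a nuisance parameter under the null hypothesis, much as the variance ratio does in the Behrens--Fisher problem.
There are crude ways to restore validity.
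One can combine two one-sample intervals, which is conservative even in large samples.
One can also cut both samples into blocks of equal size and permute the block correlations, which gives up degrees of freedom in every block and tests only equality.
We know of no confidence interval for $\zeta_1 - \zeta_2$ that is both exact and efficient, and of no determination of the size of Fisher's test.

In this paper, we solve both problems.
Our main result is that a perturbation of $Z$ of order $1/n$, drawn from a distribution that involves no unknown parameters, produces an exact location family.
We then show that the two-sample test based on this family is maximin up to one observation per group.
Finally, we prove that the same critical value gives Fisher's unperturbed test a size of exactly $\alpha$.

Earlier work has concentrated on better approximations.
These include refinements of the transformation \citep{hotelling, pinelis}, $t$ approximations \citep{kraemer}, generalized pivotal quantities \citep{krishnamoorthy}, and higher-order likelihood methods \citep{kazemi}.
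A multivariate version of the transformation is studied in \citep{archakov}.
Tamano \citep{tamano} studies exact ratio pivots for polynomial functions of a Gaussian covariance matrix, and verifies that Fisher's transformation does not yield such a pivot.
Closest to our result is Fisher's own observation that the transformed \textit{intraclass} correlation does follow a location family \citep{fisher1921}.
That statistic requires the two variables to have equal variances, and our result can be read as removing this assumption at the price of one degree of freedom.
Trading a little information for exactness has a precedent in Scheff\'e's solution of the Behrens--Fisher problem \citep{scheffe}.

We proceed as follows.
Section 2 introduces the model and states the main theorem.
Section 3 gives the form of the transformation and develops exact inference, and Section 4 treats Fisher's original test.
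Section 5 contains two examples, and Section 6 discusses limitations.
Proofs are collected in the Appendix.

\section{Overview of the Proposed Approach}

\subsection{Correlation with Unknown Variances}

We first consider a single group.
Let $X$ be an $n \times 2$ matrix of responses and $W$ a fixed matrix of covariates.
We assume that the rows of $X - W\Theta$ are independent $N_2(0,\Sigma)$ vectors, where $\Theta$ and the positive definite matrix $\Sigma$ are unknown.
The parameter of interest is the correlation $\rho$ of $\Sigma$, or equivalently $\zeta = \artanh\rho$.
We write
\[
\nu = n - \operatorname{rank}(W), \qquad m = \nu - 1,
\]
and we assume throughout that $\nu \geq 2$.
When $W$ contains only an intercept, $\nu = n-1$.

The residual cross-product matrix $S$ is Wishart with $\nu$ degrees of freedom.
Let $R = S_{12}/(S_{11}S_{22})^{1/2}$ and $Z = \artanh R$.
Fisher \citep{fisher1915} showed that $R$ has density
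\begin{align}
\frac{\nu-1}{\pi}(1-\rho^2)^{\nu/2}(1-r^2)^{(\nu-3)/2}\int_0^\infty (\cosh\beta - \rho r)^{-\nu}\,d\beta, \qquad -1<r<1.
\label{Density}
\end{align}
We denote by $\mathcal{P}_\nu$ the experiment in which one observes $Z$, indexed by $\zeta \in \mathbb{R}$.

\subsection{Correlation with Equal Variances}

For $k>0$, let $\epsilon_k$ be a random variable with density
\[
p_k(t) = \frac{\Gamma\{(k+1)/2\}}{\sqrt{\pi}\,\Gamma(k/2)}\,\sech^k t, \qquad t \in \mathbb{R}.
\]
Equivalently, $e^{2\epsilon_k}$ has the $F$ distribution with $k$ and $k$ degrees of freedom.
The density $p_k$ is symmetric and log-concave.
By \eqref{Density}, $Z$ is distributed as $\epsilon_m$ when $\rho = 0$.
We denote by $\mathcal{L}_k$ the location experiment in which one observes $\zeta + \epsilon_k$.

This experiment arises when the two variances are known to be equal.
Write $S$ as the Gram matrix of the residual vectors $a, b \in \mathbb{R}^\nu$, expressed in an orthonormal basis of the residual space.
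If $\Sigma_{11} = \Sigma_{22}$, then $a+b$ and $a-b$ are independent spherical normal vectors with variance ratio $(1+\rho)/(1-\rho)$.
Hence the transformed intraclass correlation
\begin{align}
Z^\circ = \log\frac{\|a+b\|}{\|a-b\|}
\label{Intraclass}
\end{align}
is distributed as $\zeta + \epsilon_\nu$.
For general $\Sigma$, the same holds after the variables are rescaled to have equal variances, but this rescaling uses the unknown ratio $\Sigma_{11}/\Sigma_{22}$.

\subsection{The Relationship between Experiments $\mathcal{P}_\nu$ and $\mathcal{L}_\nu$}

Following Blackwell \citep{blackwell}, we write $\mathcal{E} \succeq \mathcal{F}$ if a Markov kernel that does not depend on $\zeta$ converts an observation from $\mathcal{E}$ into an observation from $\mathcal{F}$.
Every procedure for $\mathcal{F}$ can then be carried out in $\mathcal{E}$ with the same operating characteristics.
Our main theorem states that the two sequences of experiments interlace.

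\begin{theorem}[Exact Fisher Transformation]\label{Main}
For every integer $\nu \geq 2$,
\[
\mathcal{L}_{\nu} \succeq \mathcal{P}_\nu \succeq \mathcal{L}_{\nu-1}.
\]
In particular, there is a randomized function $Z^*$ of $Z$, depending only on $\nu$, such that $Z^* - \zeta$ has density $p_m$ for every $\Theta$ and $\Sigma$.
\end{theorem}

The first relation is elementary, and the second is the substance of the theorem.
For $\nu \geq 3$, they combine to give $\mathcal{P}_\nu \succeq \mathcal{L}_{\nu-1} \succeq \mathcal{P}_{\nu-1}$.
Thus, in every decision problem about $\rho$, the statistic $Z^*$ is at least as useful as a sample correlation based on one fewer observation.

The proof is in Appendices A.1 and A.2.
Its idea is to write each likelihood function of $\mathcal{L}_{\nu-1}$ as a mixture of likelihood functions of $\mathcal{P}_\nu$, and then to reverse the mixture using Bayes' rule.

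\section{Exact Inference Using the Randomized Transformation}

\subsection{Form of the Transformation}

Let $B_1, B_2 \sim \Be(m/2,1/2)$ and $B' \sim \Be(\nu/2,1/2)$ be independent of each other and of the data.
We define
\[
\eta = \frac12\log\frac{B_1}{B_2}, \qquad Z' = \arsinh\left(\frac{\sinh Z}{\sqrt{B'}}\right),
\]
and we let $F_\eta$ and $f_\eta$ denote the distribution function and density of $\eta$.

\begin{theorem}\label{Form}
The conditional distribution of $Z^*$ given $Z$ is unique up to null sets.
For each $t \in \mathbb{R}$, almost surely,
\begin{align}
P(Z^* \leq t \mid Z) = \E\left[ F_\eta(t - Z') + \frac{\tanh Z'}{m}\, f_\eta(t - Z') \,\Big|\, Z \right].
\label{Kernel}
\end{align}
Moreover, $\E[(Z^* - Z)^2 \mid Z] \leq 9/(4m^2)$ almost surely.
\end{theorem}

One generates $Z^*$ by inverting \eqref{Kernel} at an independent uniform random number.
The perturbation has root mean square at most $1.5/m$, whereas the sampling error of $Z$ is of order $m^{-1/2}$.
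The uniform number can even be taken from the data, because the direction $a/\|a\|$ is uniform on the sphere and independent of $S$.
As with Scheff\'e's test, the result then depends on a basis that must be fixed in advance.

The next result shows that some randomization of $Z$ is unavoidable, and that the value $m = \nu-1$ cannot be improved.

\begin{theorem}\label{Sharp}
Suppose that $\tilde Z$ is obtained from $Z$ by a Markov kernel, and that the distribution of $\tilde Z - \zeta$ does not depend on $\zeta$. Then:
\begin{enumerate}
\item[(a)] $\tilde Z$ is not a measurable function of $Z$.
\item[(b)] $\liminf_{t \to \infty} e^{mt}P(\tilde Z - \zeta > t) > 0$. In particular, $\mathcal{P}_\nu \succeq \mathcal{L}_k$ fails for every real $k > \nu - 1$.
\end{enumerate}
\end{theorem}

We prove Theorems \ref{Form} and \ref{Sharp} in Appendices A.3 and A.4.

\subsection{Comparison of Two Groups}

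We now consider two independent groups, labeled by a subscript $g \in \{1,2\}$.
Each follows the model of Section 2.1 with its own sample size, covariates and parameters, and each is randomized independently.
The effect size is $\delta = \zeta_1 - \zeta_2$, also known as Cohen's $q$ \citep{cohen}.

Fix $\alpha \in (0,1)$, and let $\Delta_{k,l}$ be the difference of independent variables with densities $p_k$ and $p_l$.
We define a critical value $c_{k,l}$ and a power function $\pi_{k,l}$ by
\[
P(|\Delta_{k,l}| > c_{k,l}) = \alpha, \qquad \pi_{k,l}(\delta) = P(|\delta + \Delta_{k,l}| > c_{k,l}).
\]

\begin{theorem}\label{TwoSample}
Let $\nu_1, \nu_2 \geq 2$.
\begin{enumerate}
\item[(a)] The interval $Z_1^* - Z_2^* \pm c_{m_1,m_2}$ contains $\delta$ with probability exactly $1-\alpha$, for all parameter values.
The test that rejects $\rho_1 = \rho_2$ when this interval excludes zero is similar and unbiased, with power $\pi_{\nu_1 - 1,\nu_2 - 1}(\delta)$.
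\item[(b)] For every $d>0$, every level-$\alpha$ test of $\rho_1 = \rho_2$ based on the full data, randomized or not, has worst-case power over $\{|\delta| = d\}$ at most $\pi_{\nu_1,\nu_2}(d)$.
\end{enumerate}
\end{theorem}

The upper bound in (b) is the power of our test with one more degree of freedom in each group.
Therefore, if any test guarantees a given power at effect size $d$ with sample sizes $(n_1,n_2)$, our test does so with sample sizes $(n_1+1,n_2+1)$ and covariate matrices of the same ranks.
This holds at every level and effect size, with no appeal to asymptotics.
The proof is in Appendix B.

\subsection{Comparison of Many Groups}

Suppose that we observe independent groups or strata $g = 1,\ldots,K$, and that the correlation varies with stratum-level covariates $u_g$ according to $\zeta_g = u_g^\top\theta$.
Theorem \ref{Main} gives
\[
Z_g^* = u_g^\top\theta + e_g, \qquad g = 1,\ldots,K,
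\]
where the errors $e_g$ are independent with known densities $p_{m_g}$.
If the design has full rank, any weighted least squares estimator $\hat\theta$ with fixed positive weights is unbiased.
The distributions of $\hat\theta - \theta$ and of the residuals are free of unknown parameters.
We thus obtain exact confidence regions for $\theta$, exact tests of homogeneity, and exact tests of a group effect adjusted for strata.

These conclusions hold however small the strata are, provided that $\nu_g \geq 2$.
By contrast, each $Z_g$ has a bias of approximately $\rho_g/(2\nu_g)$ \citep{hotelling}, which need not average out as $K$ grows.

\section{Exact Calibration of Fisher's Test}

An analyst who only wishes to test equality may prefer to avoid randomization.
Fisher's test rejects when $|Z_1 - Z_2|$ exceeds a constant, so its size is a supremum over the common correlation.
The following theorem evaluates this supremum.

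\begin{theorem}\label{Size}
Let $\nu_1,\nu_2 \geq 2$ and $c>0$.
When $\rho_1 = \rho_2 = \rho$, the probability $P_\rho(|Z_1 - Z_2| > c)$ is a non-increasing function of $|\rho|$.
Consequently,
\[
\sup_{-1<\rho<1} P_\rho(|Z_1 - Z_2| > c) = P(|\Delta_{m_1,m_2}| > c).
\]
\end{theorem}

The critical value $c_{m_1,m_2}$ of Section 3.2 therefore gives Fisher's test size exactly $\alpha$, and no smaller constant is valid.
The theorem covers unequal sample sizes, for which $Z_1 - Z_2$ is generally neither centered nor symmetric under the null hypothesis.
It concerns only the two-sided test of equality; intervals and one-sided tests are supplied by $Z^*$.
The proof is in Appendix C.

\section{Examples}

\subsection{A Case with a Closed Form}

Suppose each group has four observations and only an intercept, so that $m_1 = m_2 = 2$.
Then $2\epsilon_2$ is standard logistic, and
\[
P(|\Delta_{2,2}| > c) = 2\int_0^\infty \frac{dw}{(1+w)^2(1+we^{2c})} = \frac{2\{1 + (2c-1)e^{2c}\}}{(e^{2c}-1)^2}.
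\]
At $\alpha = .05$, this gives $c_{2,2} \approx 2.56$.
The usual normal approximation assigns variance $1/(n_g-3)$ to $Z_g$.
By Theorem \ref{Size}, the resulting test has size approximately $.036$ at nominal level $.05$, and approximately $2.5\times10^{-5}$ at nominal level $10^{-6}$.
The latter behavior is general.
Since $\Delta_{m_1,m_2}$ has exponential tails, the ratio of true size to nominal level diverges as the level tends to zero, for any fixed sample sizes.

\subsection{Partial Correlation Networks}

Suppose that in each group we observe $N$ jointly Gaussian nodes, whose means are linear in $q$ linearly independent covariates, including the intercept.
Fix two nodes and condition on the other $N-2$.
The model of Section 2.1 then holds with $\nu_g = n_g - q - N + 2$, and $\rho_g$ is the partial correlation between the two nodes.
The conditional distribution of $Z_g$ does not depend on the conditioning variables, so Theorems \ref{TwoSample}(a) and \ref{Size} hold unconditionally.
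Whenever $n_g \geq N + q$, we obtain a valid p-value for a change in each partial correlation.
A Bonferroni correction then controls the familywise error rate in finite samples, with no sparsity assumption.

\section{Discussion}

We have shown that the Gaussian sample correlation lies between two exact location experiments that differ by one degree of freedom.
This gives exact procedures for comparing independent correlations, and it determines the minimax sample size for the two-sample test to within one observation per group.

Several limitations remain.
First, our results rely on normality, as does the usual variance formula for $Z$.
Second, Theorem \ref{TwoSample} brackets the maximin power but does not identify the maximin test.
Finally, we compare one correlation at a time.
Exact and efficient tests for equality of two entire correlation matrices, where the classical solution is asymptotic \citep{jennrich}, would be a natural next step.

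\newpage

\section*{Appendix}

\subsection*{A \quad Randomized Fisher Transformation}

\subsubsection*{A.1 \quad A Mixture Representation of the Likelihood}

Substituting $v = \sech\beta$ in \eqref{Density} shows that the likelihood ratio of $R$, relative to $\rho = 0$, is
\begin{align}
\ell_\rho(r) = (1-\rho^2)^{\nu/2}\,G(\rho r), \qquad G(y) = \E\left[(1-yV)^{-\nu}\right] = \sum_{k=0}^\infty \frac{(\nu)_k}{k!}\,\E[V^k]\,y^k.
\label{LR}
\end{align}
Here $V>0$, $V^2 \sim \Be(\nu/2,1/2)$, and $(\nu)_k = \Gamma(\nu+k)/\Gamma(\nu)$.
In $\mathcal{L}_m$, the likelihood ratio at an observation $t$ is
\begin{align}
\frac{p_m(t-\zeta)}{p_m(t)} = (1-\rho^2)^{m/2}(1-\rho x)^{-m}, \qquad x = \tanh t.
\label{LRLoc}
\end{align}
We will express \eqref{LRLoc} as a mixture of the functions \eqref{LR}.
Our first lemma is the classical Dirichlet average formula \citep{carlson}.

\begin{lemma}\label{Dirichlet}
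Let $(w_1,\ldots,w_j)$ be Dirichlet with parameters $\gamma_i \geq 0$ and total $\gamma>0$, where $w_i = 0$ if $\gamma_i = 0$.
For $y_1,\ldots,y_j \in [-1,1]$ and $|\rho|<1$,
\[
\prod_i (1-\rho y_i)^{-\gamma_i} = \E\Big[\Big(1-\rho\sum_i w_iy_i\Big)^{-\gamma}\Big].
\]
\end{lemma}

\begin{proof}
Let $\xi_i$ be independent gamma variables with shapes $\gamma_i$ and unit scale.
Their sum $\xi$ is gamma with shape $\gamma$ and is independent of the weights $w_i = \xi_i/\xi$.
Hence both sides equal $\E[\exp(\rho\sum_i y_i\xi_i)]$.
\end{proof}

The next lemma rests on the complete monotonicity of a ratio of gamma functions, which is known \citep{bustoz}.
We include the short argument.

\begin{lemma}\label{Scale}
There is a random variable $U \in [0,1]$ such that $\E[G(yU)] = (1-y)^{-(\nu-1/2)}$ for all $|y|<1$.
\end{lemma}

\begin{proof}
By \eqref{LR}, it suffices that $\E[U^k] = (\nu-1/2)_k/\{(\nu)_k\,\E[V^k]\}$ for all integers $k \geq 0$.
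As a function of $k$, $\E[V^k]$ is proportional to $\Gamma\{(\nu+k)/2\}/\Gamma\{(\nu+k+1)/2\}$.
The duplication formula therefore turns the requirement into
\[
\E[U^k] = \frac{H(\nu/2 + k/2)}{H(\nu/2)}, \qquad H(t) = \frac{\Gamma(t-1/4)\,\Gamma(t+1/4)}{\Gamma(t)^2} = \prod_{j=0}^\infty \frac{(t+j)^2}{(t+j)^2 - 1/16},
\]
where the last equality follows from Euler's product.
For $t>1/4$, the $j$-th factor equals
\[
1 + \frac14\int_0^\infty e^{-(t+j)u}\sinh(u/4)\,du,
\]
which is the Laplace transform of a positive measure on $[0,\infty)$.
Thus $s \mapsto H(\nu/2+s)/H(\nu/2)$ is a pointwise limit of Laplace transforms of probability distributions, and it is continuous at zero.
It therefore equals $\E[e^{-s\tau}]$ for some random variable $\tau \geq 0$.
Take $U = e^{-\tau/2}$.
\end{proof}

\begin{lemma}\label{Mixture}
There is a Markov kernel that assigns to each $x \in (-1,1)$ a random variable $R_x \in [-1,1]$ with
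\begin{align}
\E[\ell_\rho(R_x)] = (1-\rho^2)^{m/2}(1-\rho x)^{-m} \quad \text{for all } |\rho|<1.
\label{Mix}
\end{align}
\end{lemma}

\begin{proof}
We may assume $x \geq 0$, since for $x<0$ we can take $R_x = -R_{-x}$.
Let $T \sim \Be(1/2,1/2)$.
Lemma \ref{Dirichlet} gives $(1+\rho)^{-1/2} = \E[(1+\rho T)^{-1}]$.
We also have the partial fraction identity
\[
\frac{1}{(1-\rho x)(1+\rho T)} = \frac{x}{x+T}\cdot\frac{1}{1-\rho x} + \frac{T}{x+T}\cdot\frac{1}{1+\rho T},
\]
whose weights are non-negative because $x \geq 0$.
Given $T$, let $Y'$ equal $x$ with probability $x/(x+T)$ and $-T$ otherwise.
Then
\[
(1+\rho)^{-1/2}(1-\rho x)^{-1} = \E\left[(1-\rho Y')^{-1}\right].
\]
Next, let $(w_1,w_2,w_3)$ be an independent Dirichlet vector with parameters $(1/2,\,m-1,\,1)$, which is permissible because $m \geq 1$.
Set $Y = w_1 + w_2x + w_3Y' \in [-1,1]$.
Applying Lemma \ref{Dirichlet} conditionally on $Y'$,
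\[
(1-\rho^2)^{-1/2}(1-\rho x)^{-m} = \E\left[(1-\rho)^{-1/2}(1-\rho x)^{-(m-1)}(1-\rho Y')^{-1}\right] = \E\left[(1-\rho Y)^{-(m+1/2)}\right].
\]
Finally, let $R_x = UY$, where $U$ is as in Lemma \ref{Scale} and is independent of $Y$.
Since $m + 1/2 = \nu - 1/2$, the right-hand side equals $\E[G(\rho R_x)]$.
Multiplying by $(1-\rho^2)^{\nu/2}$ gives \eqref{Mix}.
The construction is measurable in $x$.
\end{proof}

We also use the completeness of the family \eqref{Density} (see \citep{olkin}), in the following form.

\begin{lemma}\label{Complete}
If $\mu$ is a finite signed measure on $[-1,1]$ with $\int \ell_\rho\,d\mu = 0$ for all $|\rho|<1$, then $\mu = 0$.
In particular, two integrable functions of $Z$ with the same mean for all $\zeta$ agree almost surely.
\end{lemma}

\begin{proof}
All Taylor coefficients of $G$ are positive, so all moments of $\mu$ vanish.
Polynomials are dense in $C[-1,1]$, and hence $\mu = 0$.
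\end{proof}

\subsubsection*{A.2 \quad Interlacing of the Experiments}

\begin{proof}[\textbf{Proof of Theorem \ref{Main}}]
We first show that $\mathcal{L}_\nu \succeq \mathcal{P}_\nu$.
The distribution of $Z$ depends only on $\rho$, so we may assume equal variances and use the notation of Section 2.2.
Let $B$ be the squared sine of the angle between $a+b$ and $a-b$.
Then $B \sim \Be(m/2,1/2)$, independently of the two lengths.
Moreover,
\[
S_{12} = \tfrac14\left(\|a+b\|^2 - \|a-b\|^2\right), \qquad (\det S)^{1/2} = \tfrac12\|a+b\|\,\|a-b\|\sqrt{B}.
\]
Since $\sinh Z = S_{12}/(\det S)^{1/2}$, we obtain
\begin{align}
\sinh Z = \frac{\sinh Z^\circ}{\sqrt{B}},
\label{Forward}
\end{align}
which defines the required kernel.

We now show that $\mathcal{P}_\nu \succeq \mathcal{L}_m$.
Draw $\epsilon$ from $p_m$, and given $\epsilon$, draw $\bar R$ from the distribution of $R_{\tanh\epsilon}$.
By \eqref{LRLoc} and \eqref{Mix},
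\begin{align}
\E\left[\ell_\rho(\bar R) \mid \epsilon\right] = \frac{p_m(\epsilon - \zeta)}{p_m(\epsilon)}.
\label{Martingale}
\end{align}
Thus $\E[\ell_\rho(\bar R)] = 1$ for all $\rho$.
The distribution of $R$ at $\rho = 0$ has the same property, so by Lemma \ref{Complete} it is the distribution of $\bar R$.

Let $Q(r,\cdot)$ be a regular conditional distribution of $\epsilon$ given $\bar R = r$, and draw $Z^*$ from $Q(R,\cdot)$.
This kernel depends only on $\nu$.
For any bounded measurable $\varphi$,
\[
\E_\zeta[\varphi(Z^*)] = \E\left[\ell_\rho(\bar R)\int\varphi(t)\,Q(\bar R,dt)\right] = \E\left[\ell_\rho(\bar R)\,\varphi(\epsilon)\right] = \int \varphi(t)\,p_m(t-\zeta)\,dt,
\]
where the last step uses \eqref{Martingale}.
\end{proof}

\subsubsection*{A.3 \quad Form of the Kernel}

\begin{proof}[\textbf{Proof of Theorem \ref{Form}}]
For a locally absolutely continuous function $\psi$, define
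\[
D\psi(z) = \psi(z) - \frac{\tanh z}{m}\,\psi'(z).
\]
Fix $z^\circ \neq 0$, and let $z_u = \arsinh\{(\sinh z^\circ)/u\}$ for $0<u\leq1$.
Then $dz_u/du = -(\tanh z_u)/u$, so
\[
\frac{d}{du}\left\{u^m\psi(z_u)\right\} = mu^{m-1}D\psi(z_u).
\]
By \eqref{Forward}, we can write $\sinh Z' = (\sinh Z^\circ)/\sqrt{BB'}$.
The product $BB'$ is $\Be(m/2,1)$, so $\sqrt{BB'}$ has density $mu^{m-1}$ on $(0,1)$.
Integrating over $u$ gives
\begin{align}
\E[D\psi(Z') \mid Z^\circ] = \psi(Z^\circ),
\label{Inverse}
\end{align}
provided that the integral converges absolutely and $u^m\psi(z_u) \to 0$ as $u \to 0$.

We apply \eqref{Inverse} to $\psi(z) = \E[\varphi(z+\eta)]$, where $\varphi(z)$ is $1\{z \leq t\}$, $z$ or $z^2$.
In the first case, $\psi(z) = F_\eta(t-z)$ is bounded, and the derivative term contributes at most $\int u^m f_\eta(t-z_u)\,|dz_u| \leq 1$ in absolute value.
In the other cases, $\psi(z)$ is $z$ or $z^2 + \Var(\eta)$, and $|z_u| \leq |z^\circ| + \log(1/u)$.
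So in all three cases the conditions hold and $D\psi(Z')$ is integrable.

The product of independent $\chi^2_\nu$ and $\Be(m/2,1/2)$ variables is $\chi^2_m$.
Hence $Z^\circ + \eta$ is distributed as $\zeta + \epsilon_m$, and \eqref{Inverse} gives $\E_\zeta[D\psi(Z')] = \E_\zeta[\varphi(Z^*)]$ for all $\zeta$.
By Lemma \ref{Complete},
\begin{align}
\E[\varphi(Z^*) \mid Z] = \E[D\psi(Z') \mid Z] \quad \text{almost surely}.
\label{CondMean}
\end{align}
The first choice of $\varphi$ gives \eqref{Kernel}, and letting $t$ range over the rationals gives uniqueness.
The other two choices give
\begin{align}
\E[Z^* - Z \mid Z] &= \E\left[Z' - Z - \frac{\tanh Z'}{m} \,\Big|\, Z\right], \label{First}\\
\E[(Z^* - Z)^2 \mid Z] &= \Var(\eta) + \E\left[(Z'-Z)^2 - \frac{2}{m}(Z'-Z)\tanh Z' \,\Big|\, Z\right]. \label{Second}
\end{align}

Let $A = -\frac12\log B$ and $A' = -\frac12\log B'$.
Their sum is exponential with rate $m$, and $A'$ is stochastically smaller than $A$.
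Therefore
\begin{align}
\Var(A) + \Var(A') = \frac{1}{m^2}, \qquad \E[A'] \leq \frac{1}{2m}, \qquad \Var(\eta) = 2\Var(A).
\label{Variances}
\end{align}
We have $|Z'-Z| \leq A'$ and $(Z'-Z)\tanh Z' \geq 0$.
So \eqref{Second} is at most $2\Var(A) + \Var(A') + 1/(4m^2) \leq 9/(4m^2)$.
\end{proof}

\subsubsection*{A.4 \quad Limits of Exact Transformations}

\begin{proof}[\textbf{Proof of Theorem \ref{Sharp}}]
(a) Suppose that $\tilde Z = h(Z)$, and let $\phi$ and $\phi_m$ be the characteristic functions of $\tilde Z - \zeta$ and $\epsilon_m$.
For each $s$, both $\phi_m(s)e^{ish(Z)}$ and $\phi(s)\,\E[e^{isZ^*} \mid Z]$ have mean $\phi(s)\phi_m(s)e^{is\zeta}$.
By Lemma \ref{Complete} and continuity in $s$, they agree for all $s$, outside a single null set.
Thus, for $s$ near zero,
\[
\left|\E[e^{isZ^*} \mid Z]\right|^2 = |\phi_m(s)/\phi(s)|^2
\]
is non-random.
Differentiating twice at zero shows that $\Var(Z^* \mid Z)$ is almost surely constant.

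We compute the limits of this variance from \eqref{First} and \eqref{Second}, using dominated convergence.
As $Z \to 0$, we have $Z' \to 0$, and the variance tends to $\Var(\eta) = 2\Var(A)$.
As $Z \to \infty$, we have $Z' - Z \to A'$ and $\tanh Z' \to 1$.
By \eqref{Variances}, the variance then tends to
\[
\Var(\eta) + \Var(A') - 1/m^2 = \Var(A).
\]
Since $\Var(A)>0$ and $Z$ has a positive density on $\mathbb{R}$, this is a contradiction.

(b) Let $\zeta \geq 0$.
Using $\cosh\beta - \rho r \geq 1 - \rho + \beta^2/2$, the integral in \eqref{Density} is at most a constant times $(1-\rho)^{1/2-\nu}$.
Hence $\ell_\rho(r) \leq C(1-\rho)^{-m/2} \leq Ce^{m\zeta}$, where $C$ depends only on $\nu$.
Let $\bar F(t) = P(\tilde Z - \zeta > t)$, and choose $t_0$ with $\bar F(t_0)>0$.
Then
\[
\bar F(t_0) = P_\zeta(\tilde Z > \zeta + t_0) \leq Ce^{m\zeta}\,P_0(\tilde Z > \zeta + t_0) = Ce^{m\zeta}\,\bar F(\zeta + t_0).
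\]
Letting $\zeta \to \infty$ proves the first claim.
The second follows because $P(\epsilon_k > t) = O(e^{-kt})$.
\end{proof}

\subsection*{B \quad Optimality of the Two-Sample Test}

We use two classical results.
\begin{itemize}
\item \textit{Hunt--Stein theorem} (\citep[Section 8.5]{lehmann}, \citep{bondar}).
Suppose that a dominated testing problem is invariant under an amenable Lie group, such as a solvable one.
Then for every level-$\alpha$ test, there is an invariant level-$\alpha$ test whose worst-case power is at least as large.
\item \textit{Variation diminishing} \citep[Chapters 1, 5 and 7]{karlin}.
A density $f$ is a P\'olya frequency density if the kernel $f(x-y)$ is totally positive.
This class contains the density of the logarithm of a gamma variable, and it is closed under affine maps and convolution.
If $f$ is in the class and $\kappa, d>0$, the function $f(x+d) - \kappa f(x) + f(x-d)$ has at most two sign changes, and if it has two, they occur in the order $+,-,+$.
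\end{itemize}

\begin{proof}[\textbf{Proof of Theorem \ref{TwoSample}}]
(a) By Theorem \ref{Main}, $Z_1^* - Z_2^* - \delta$ is distributed as $\Delta_{m_1,m_2}$, which gives the coverage and the power.
The density of $\Delta_{m_1,m_2}$ is symmetric and log-concave, so the power is non-decreasing in $|\delta|$.

(b) It suffices to prove the bound in the submodel where the two variances are equal within each group.
Let $X_g^+$ and $X_g^-$ be the sum and difference of the two response columns in group $g$.
These four vectors follow independent normal linear models, with unrestricted coefficients and unrestricted standard deviations $\sigma_g^\pm$, and $\zeta_g = \log(\sigma_g^+/\sigma_g^-)$.
By sufficiency, we may assume that the test depends only on the fitted values and the four residual norms.

The problem of testing $\delta = 0$ against $|\delta| = d$ is invariant under the maps
\[
X_g^\pm \mapsto s_g^\pm X_g^\pm + W_g\gamma_g^\pm, \qquad s_g^\pm > 0, \qquad s_1^+/s_1^- = s_2^+/s_2^-,
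\]
and under interchanging $+$ and $-$ in both groups at once.
These maps generate a solvable Lie group.
A maximal invariant of the sufficient statistic is $|Z_1^\circ - Z_2^\circ|$, with $Z_g^\circ$ as in \eqref{Intraclass}, and it is distributed as $|\delta + \Delta_{\nu_1,\nu_2}|$.
By the Hunt--Stein theorem, we need only consider tests based on this statistic.

Let $f$ be the density of $\Delta_{\nu_1,\nu_2}$.
The reduced problem has a simple null and a simple alternative, with likelihood ratio $\Lambda/2$, where
\[
\Lambda(x) = \{f(x+d) + f(x-d)\}/f(x), \qquad x \geq 0.
\]
The variable $\Delta_{\nu_1,\nu_2}$ is a linear combination of logarithms of four independent gamma variables, so $f$ is a P\'olya frequency density.
Suppose that $\Lambda(x_1) > \kappa > \Lambda(x_2)$ for some $0 \leq x_1 < x_2$.
Since $f$ is even, $f(x+d) - \kappa f(x) + f(x-d)$ would have signs $-,+,-$ at $-x_2, x_1, x_2$, which is impossible.
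Hence $\Lambda$ is non-decreasing.
By the Neyman--Pearson lemma, a most powerful test rejects when $|Z_1^\circ - Z_2^\circ| > c_{\nu_1,\nu_2}$, and its power is $\pi_{\nu_1,\nu_2}(d)$.
\end{proof}

\subsection*{C \quad Size of Fisher's Test}

Our strategy is to couple the distributions of $Z$ across values of $\zeta$ and to study the speed at which $Z$ moves.

\subsubsection*{C.1 \quad Density and Velocity}

For $\lambda, s>0$, define
\[
\omega_\nu(s;\lambda) = s^{-1/2}(1+s)^{-\nu}\left(\frac{\lambda}{2+\lambda s}\right)^{1/2}, \qquad J_\nu(\lambda) = \frac{1}{\lambda}\int_0^\infty \omega_\nu(s;\lambda)\,ds.
\]
Let $M_\nu(\lambda)$ be the mean of $s$ under the density proportional to $\omega_\nu(\cdot\,;\lambda)$, which is finite for $\nu \geq 2$.
Set $v_\nu(\lambda) = 1 + \lambda M_\nu(\lambda)$.
The substitution $\cosh\beta = 1 + \lambda s$ gives
\begin{align}
(\cosh\beta - 1 + \lambda)^{-\nu}\,d\beta = \lambda^{-\nu}\,\omega_\nu(s;\lambda)\,ds.
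\label{Substitution}
\end{align}
Thus $v_\nu(\lambda)$ is the mean of $\cosh\beta$ under the density proportional to $(\cosh\beta - 1 + \lambda)^{-\nu}$.

Write $\lambda(z) = 1 - \rho\tanh z$.
For $r = \tanh z$, we have $\sech(z-\zeta) = \{(1-\rho^2)(1-r^2)\}^{1/2}/\lambda(z)$.
By \eqref{Density} and \eqref{Substitution}, the density of $Z$ is therefore
\begin{align}
C_{\nu,\rho}\; p_m(z-\zeta)\,J_\nu\{\lambda(z)\},
\label{Tilt}
\end{align}
where $C_{\nu,\rho}>0$ does not depend on $z$.

\begin{lemma}\label{Velocity}
There is a process $\{Z(\zeta): \zeta \in \mathbb{R}\}$ with continuously differentiable paths such that $Z(\zeta)$ has the distribution of $Z$ at $\zeta$.
Its derivative $\dot Z$ is positive, has a mean that is bounded in $\zeta$, and satisfies $\E[\dot Z \mid Z] = v_\nu\{\lambda(Z)\}$ at each $\zeta$.
\end{lemma}

\begin{proof}
Let $a$ and $\xi$ be independent standard normal vectors in $\mathbb{R}^\nu$, and set $b = (a\sinh\zeta + \xi)/\cosh\zeta$.
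The Gram matrix $S$ of $a$ and $b$ is Wishart with unit variances and correlation $\tanh\zeta$.
Let $\xi_\parallel = \langle \xi,a\rangle/\|a\|$, and let $\xi_\perp$ be the component of $\xi$ orthogonal to $a$.
We have the standard representation (see \citep{ruben})
\[
\sinh Z = \frac{\|a\|\sinh\zeta + \xi_\parallel}{\|\xi_\perp\|}, \qquad \cosh Z = \frac{\|b\|\cosh\zeta}{\|\xi_\perp\|}.
\]
Differentiating the first identity gives $\dot Z = \|a\|/\|b\|$.
By H\"older's inequality, its mean is at most $(\E\|a\|^3)^{1/3}(\E\|b\|^{-3/2})^{2/3}$, which is finite and free of $\zeta$.

Now write $S_{11} = te^\beta$, $S_{22} = te^{-\beta}$ and $S_{12} = tr$, so that $\dot Z = e^\beta$.
The Wishart density of $(t,\beta,r)$ is proportional to
\[
t^{\nu-1}(1-r^2)^{(\nu-3)/2}\exp\left\{-\frac{t(\cosh\beta - \rho r)}{1-\rho^2}\right\}.
\]
Integrating over $t$, the conditional density of $\beta$ given $r$ is proportional to $(\cosh\beta - \rho r)^{-\nu}$ on $\mathbb{R}$.
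It is even, so $\E[e^\beta \mid Z] = \E[\cosh\beta \mid Z] = v_\nu\{\lambda(Z)\}$.
\end{proof}

\begin{lemma}\label{Monotone}
Let $2 \leq \nu_1 \leq \nu_2$ and $\nu \geq 2$. As functions of $\lambda>0$:
\begin{enumerate}
\item[(i)] $J_\nu$ is non-increasing.
\item[(ii)] $v_\nu$ is non-decreasing.
\item[(iii)] $L = J_{\nu_1}\,(v_{\nu_1} - v_{\nu_2})$ is non-negative and non-decreasing.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $\{\lambda(2+\lambda s)\}^{-1/2}$ decreases in $\lambda$.
For (ii), if $\lambda<\lambda'$, the ratio $\{(\cosh\beta - 1 + \lambda)/(\cosh\beta - 1 + \lambda')\}^\nu$ increases in $\cosh\beta$.
So $\cosh\beta$ is stochastically larger at $\lambda'$ than at $\lambda$.

For (iii), let $\E_g$ denote expectation under the density proportional to $\omega_{\nu_g}(\cdot\,;\lambda)$, and abbreviate $M_g = M_{\nu_g}(\lambda)$.
The ratio $\omega_{\nu_1}/\omega_{\nu_2} = (1+s)^{\nu_2-\nu_1}$ is non-decreasing, so $s$ is stochastically larger under $\E_1$ than under $\E_2$.
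Therefore
\[
L(\lambda) = \lambda J_{\nu_1}(\lambda)(M_1 - M_2) = \int_0^\infty (s - M_2)\,\omega_{\nu_1}(s;\lambda)\,ds \geq 0.
\]
We have $\lambda\,\partial_\lambda\log\omega_\nu = 1/(2+\lambda s)$.
This is bounded, so we may differentiate under the integral sign.
We obtain $\lambda\,\partial_\lambda M_2 = \E_2[(s-M_2)/(2+\lambda s)]$, and then
\[
L'(\lambda) = J_{\nu_1}(\lambda)\left\{\E_1\left[\frac{s - M_2}{2+\lambda s}\right] - \E_2\left[\frac{s - M_2}{2+\lambda s}\right]\right\}.
\]
The function $(s-M_2)/(2+\lambda s)$ increases in $s$, so $L' \geq 0$.
\end{proof}

\subsubsection*{C.2 \quad Monotonicity of the Rejection Probability}

We use Efron's theorem \citep{efron}: if $e_1$ and $e_2$ are independent with log-concave densities, and $\Psi$ is bounded and non-increasing in each argument, then $\E[\Psi(e_1,e_2) \mid e_1 + e_2 = t]$ is non-increasing in $t$.

\begin{proof}[\textbf{Proof of Theorem \ref{Size}}]
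By symmetry, we may assume that $\nu_1 \leq \nu_2$ and $\zeta \geq 0$.
Then $\lambda(z)$ is non-increasing in $z$.
Let $h$ be an even, continuously differentiable function that is non-decreasing on $[0,\infty)$, with $h$ and $h'$ bounded.
The indicator $1\{|t|>c\}$ is a bounded pointwise limit of such functions.
It therefore suffices to show that $\E_\zeta[h(Z_1 - Z_2)]$ is non-increasing in $\zeta \geq 0$.

Apply Lemma \ref{Velocity} independently in the two groups.
By Fubini's theorem, $\E_\zeta[h(Z_1-Z_2)]$ is absolutely continuous in $\zeta$, with derivative $\E[h'(Z_1-Z_2)(\dot Z_1 - \dot Z_2)]$ almost everywhere.
Conditioning on $(Z_1,Z_2)$ and writing $\lambda_g = \lambda(Z_g)$, this derivative equals
\[
\underbrace{\E\big[h'(Z_1-Z_2)\{v_{\nu_2}(\lambda_1) - v_{\nu_2}(\lambda_2)\}\big]}_{\mathrm{(I)}}
+ \underbrace{\E\big[h'(Z_1-Z_2)\{v_{\nu_1}(\lambda_1) - v_{\nu_2}(\lambda_1)\}\big]}_{\mathrm{(II)}}.
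\]
By Lemma \ref{Monotone}(ii), $v_{\nu_2}\{\lambda(z)\}$ is non-increasing in $z$.
Since $th'(t) \geq 0$, the integrand in (I) is non-positive.

For (II), let $e_1$ and $e_2$ be independent with densities $p_{m_1}$ and $p_{m_2}$.
Substituting $z_1 = \zeta + e_1$ and $z_2 = \zeta - e_2$ in \eqref{Tilt} gives
\[
\mathrm{(II)} = C_{\nu_1,\rho}\,C_{\nu_2,\rho}\;\E[h'(e_1+e_2)\,\Psi(e_1,e_2)], \qquad \Psi(e_1,e_2) = L\{\lambda(\zeta+e_1)\}\,J_{\nu_2}\{\lambda(\zeta-e_2)\}.
\]
By Lemma \ref{Monotone}(i) and (iii), $\Psi$ is non-increasing in each argument.
It is bounded because $1-\rho \leq \lambda(z) \leq 1+\rho$.
Efron's theorem shows that $\bar\Psi(t) = \E[\Psi(e_1,e_2) \mid e_1+e_2 = t]$ is non-increasing.
The density $f$ of $e_1 + e_2$ is even and $h'$ is odd, so
\[
\E[h'(e_1+e_2)\,\Psi(e_1,e_2)] = \int_0^\infty h'(t)f(t)\{\bar\Psi(t) - \bar\Psi(-t)\}\,dt \leq 0.
\]
Both (I) and (II) are thus non-positive, which proves the monotonicity.
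The supremum is attained at $\rho = 0$, where $Z_1 - Z_2$ is distributed as $\Delta_{m_1,m_2}$.
\end{proof}

\end{document}
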